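\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}
\title{New coins by telescoping:\\ a short proof of the Mossel--Peres theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coin lands heads with an unknown probability $p$, and we wish to turn its
tosses into one toss of a coin with probability $f(p)$. When can a finite
automaton do this? Mossel and Peres showed that the answer is given by the
rational functions over $\Q$ that map $(0,1)$ into itself. Their construction
rests on P\'olya's theorem on positive forms. We give a self-contained proof in
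which a single telescoping sum takes the place of P\'olya's theorem. The proof
uses no homogenization, Bernstein polynomials or binomial coefficients, and the
construction stays within the rational numbers.
\end{abstract}

\section{Introduction}

Von Neumann \cite{vN} observed that a biased coin is as likely to produce $01$
as $10$, so that a machine with finite memory can extract a fair bit from it.
Mossel and Peres \cite{MP} determined everything that such a machine can do
with the coin. Call a random bit with mean $p$ a {\em $p$-coin}.

\begin{theorem}[Mossel and Peres] \label{thm:main}
Let $\D\subset(0,1)$ and $f:\D\to(0,1)$. There is a finite automaton that turns
independent $p$-coins into an $f(p)$-coin for every $p\in\D$ if and only if $f$
agrees on $\D$ with some $F\in\Q(p)$ satisfying $0<F<1$ on all of $(0,1)$.
\end{theorem}

The purpose of this paper is to give a simpler proof. Throughout we write
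$q=1-p$.

The hard part of the theorem is to construct the automaton, and the obstacle is
subtraction. If the odds $F/(1-F)$ are expressed in $p$ and $q$ without a minus
sign, then an automaton can be read off from the expression. So we must remove
the minus signs from a positive polynomial. On a short interval $[s,t]$ this is
easy, provided that the factors $p-s$ and $t-p$ are allowed. Two neighboring
intervals use the factor at their common endpoint with opposite signs, so a
weighted sum of the two expressions cancels it. Summing along a partition of
$[0,1]$ leaves only the two outermost factors, and these are $p$ and $q$.

\subsection{Examples}

\begin{itemize}
\item
$f(p)=p^2$. The odds are $p^2/(q+pq)$. Tag the three monomials with the equally
likely words $100$, $010$, $001$, and follow each tag by a word whose
probability is that monomial. Now read five bits at a time. Output $1$ on
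$100\,11$, output $0$ if the bits begin with $010\,0$ or $001\,10$, and
otherwise start again.

\item
$f(p)=1/2$. The odds are $1/1$, the tags are $10$ and $01$, and the same recipe
gives von Neumann's rule.

\item
$f=g/(1+g)$, with odds $g=1-3p+18p^2$. The two identities
\[
g=18p^2+(1-3p), \qquad g=(3p-1)(6p+2)+3q
\]
show that $g$ is positive on $[0,\frac13]$ and on $[\frac13,1]$, respectively.
Multiplying the first by $6p+2$ and adding the second cancels $3p-1$. The
result is $g=(36p^3+12p^2+q)/(2p+1)$, to which the recipe applies.
\end{itemize}

\subsection{Formal definitions}

We use the model of \cite{MP}. A binary word $w$ with $i$ ones and $j$ zeros
has probability $\PP_p[w]=p^iq^j$. For a set $L$ of words put
$\PP_p[L]=\sum_{w\in L}\PP_p[w]$.

\begin{definition}
A {\em finite automaton} consists of a finite set $S$ of states, a start state
$s_0$, a transition map $\delta:S\times\{0,1\}\to S$, and disjoint sets
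$S_0,S_1\subset S$ of absorbing states, called {\em final}. It stops on first
reaching a final state, with output $b$ if that state lies in $S_b$. Let $L_b$
be the set of words at whose end it stops with output $b$. The automaton
{\em simulates} $f:\D\to(0,1)$ if
\[
\PP_p[L_1]=f(p) \quad\mbox{and}\quad \PP_p[L_0]=1-f(p)
\qquad\mbox{for all } p\in\D.
\]
\end{definition}

We assume that $\D$ is nonempty, since otherwise there is nothing to prove.

\begin{definition}
A rational function of $p$ is {\em subtraction-free} if it equals $G_1/G_0$,
where each of $G_0$ and $G_1$ is a sum of one or more monomials $p^iq^j$
($i,j\ge0$, repetitions allowed).
\end{definition}

By the rules for fractions, sums, products and quotients of subtraction-free
functions are subtraction-free. In particular, so is every nonzero polynomial
in $p$ with nonnegative rational coefficients.

\subsection{Motivation and related work}

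Keane and O'Brien \cite{KO} characterized the functions that can be simulated
when memory is unlimited. For finite automata, the proof in \cite{MP} removes
the minus signs by quoting P\'olya's theorem \cite{Po}. The later construction
for rational functions by Morina, {\L}atuszy\'nski, Nayar and Wendland
\cite{MLNW} relies on the same theorem.

Less is needed, namely Lemma \ref{lem:tele} below. Up to a change of variable
and the restriction to rational coefficients, its statement is a theorem of
Poincar\'e \cite{Poi}; see also Meissner \cite{Me} and the exposition
\cite{Na}. Our contribution is its proof, which to our knowledge is new.

The idea of merging a certificate of positivity for $x\ge0$ with one for
$x\le0$ is familiar in real algebra. It appears as ``case by case reasoning''
in the effective Positivstellensatz of Lombardi, Perrucci and Roy
\cite[\S2.1.3]{LPR}, and an abstract relative is Fritz's theorem \cite{Fr} that
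a semifield preorder is the intersection of its total extensions. The weights
in our sum have the usual form of the reversible measure of a birth-and-death
chain.

The notion of block simulation and the cycle of implications in Theorem
\ref{thm:three} come from \cite{MP}. So does Proposition \ref{prop:rat}, which
we prove by the standard computation for absorbing Markov chains. Proposition
\ref{prop:block} is a streamlined form of the block construction in \cite{MP}.
Its use of equally likely words goes back to von Neumann \cite{vN} and Elias
\cite{El}.

\subsection{Paper plan}

Section \ref{sec:proof} contains the whole proof and uses none of the results
cited above. Section \ref{sec:related} compares it with the earlier arguments
and ends with a question.

\section{Rational functions and finite automata} \label{sec:proof}

\begin{definition}
A {\em block simulation} is specified by disjoint nonempty sets
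$A_0,A_1\subset\{0,1\}^k$. It reads successive blocks of $k$ bits until one of
them lies in some $A_b$, and then outputs $b$.
\end{definition}

The blocks are independent, so for each $p\in(0,1)$ this procedure stops almost
surely, and it outputs $1$ with probability
\begin{equation} \label{eq:block}
\frac{\PP_p[A_1]}{\PP_p[A_0]+\PP_p[A_1]}.
\end{equation}

We prove Theorem \ref{thm:main} in the stronger form given in
\cite[Theorem 2.2]{MP}.

\begin{theorem} \label{thm:three}
For $\D\subset(0,1)$ and $f:\D\to(0,1)$, each of these conditions implies the
other two.
\begin{itemize}
\item[I] Some block simulation simulates $f$.
\item[II] Some finite automaton simulates $f$.
\item[III] There is $F\in\Q(p)$ with $F=f$ on $\D$ and $0<F<1$ on $(0,1)$.
\end{itemize}
\end{theorem}

\subsection{Finite automaton $\Rightarrow$ Rational function}

\begin{proposition} \label{prop:rat}
Suppose that a finite automaton simulates $f:\D\to(0,1)$. Then
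$F(p)=\PP_p[L_1]$ is a rational function over $\Q$ on $(0,1)$, and $0<F<1$
there.
\end{proposition}

\begin{proof}
Fix $p_0\in\D$. Since $0<f(p_0)<1$, both $L_0$ and $L_1$ are nonempty. Hence
$0<F<1$ on $(0,1)$, and $s_0$ is not final.

Let $T$ be the set of non-final states reachable from $s_0$. From each of them
some word leads to a final state, because the automaton stops almost surely on
$p_0$-coins. Let $\ell$ bound the lengths of these words. For any $p\in(0,1)$,
and from any state of $T$, the automaton stops within $\ell$ steps with
probability at least $\min(p,q)^\ell$. So the $T\times T$ matrix $M$ of
transition probabilities has geometrically decaying powers. If $v_s$ is the
probability of moving from $s\in T$ into $S_1$ in one step, then
\[
F(p)=\sum_{r\ge0}(M^rv)_{s_0}=\big((I-M)^{-1}v\big)_{s_0}.
\]
The entries of $M$ and $v$ are among the polynomials $0,p,q,1$, so Cramer's
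rule expresses $F$ as a quotient of two elements of $\Z[p]$.
\end{proof}

\subsection{Subtraction-free odds $\Rightarrow$ Block simulation}

\begin{proposition} \label{prop:block}
Let $F:(0,1)\to(0,1)$. If $F/(1-F)$ is subtraction-free, then $F$ has a block
simulation.
\end{proposition}

\begin{proof}
Write $F/(1-F)=G_1/G_0$ as in the definition. List the monomials of $G_1$ and
then those of $G_0$, with repetitions, as $p^{i_r}q^{j_r}$ for $1\le r\le m$.
To the $r$th entry attach the word
\[
u_r=0^{r-1}\,1\,0^{m-r}\;1^{i_r}\,0^{j_r},
\qquad\mbox{so that}\qquad
\PP_p[u_r]=pq^{m-1}\cdot p^{i_r}q^{j_r}.
\]
Let $k$ be the greatest length of these words. Let $A_b$ consist of the $k$-bit
blocks that begin with a word attached to a monomial of $G_b$. The first $m$
bits of $u_r$ determine $r$, so no block begins with two of the words. Thus
$A_0$ and $A_1$ are disjoint and $\PP_p[A_b]=pq^{m-1}G_b$. The probability
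(\ref{eq:block}) is therefore $G_1/(G_0+G_1)=F$.
\end{proof}

\subsection{Rational function $\Rightarrow$ Subtraction-free odds}

\begin{lemma} \label{lem:tele}
Every $g\in\Q[p]$ that is positive on $(0,1)$ is subtraction-free.
\end{lemma}

\begin{proof}
After dividing by powers of $p$ and $q$, we may assume that $g>0$ on $[0,1]$.
Write $g=U-V$, where the polynomials $U$ and $V$ have nonnegative rational
coefficients. Adding $p$ to both, we may assume that neither is constant. Take
$n$ so large that $V$ changes by less than $\min_{[0,1]}g$ between consecutive
points $t_j=j/n$, $0\le j\le n$. Then
\[
c_j=U(t_j)-V(t_{j+1}) \qquad (0\le j<n)
\]
are positive rational numbers. For $0\le j\le n$ put
\[
U_j=\frac{U(p)-U(t_j)}{p-t_j}, \qquad V_j=\frac{V(p)-V(t_j)}{p-t_j}.
\]
These are nonzero polynomials with nonnegative rational coefficients, because
$(p^i-t^i)/(p-t)=p^{i-1}+p^{i-2}t+\cdots+t^{i-1}$. Expanding $U$ at $t_j$ and
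$V$ at $t_{j+1}$ gives
\begin{equation} \label{eq:local}
g=c_j+(p-t_j)\,U_j-(p-t_{j+1})\,V_{j+1} \qquad (0\le j<n).
\end{equation}
Define subtraction-free weights by $w_0=1$ and $w_{j+1}=w_jV_{j+1}/U_{j+1}$.
Multiplied by $w_j$, equation (\ref{eq:local}) reads
\[
w_j\,g=w_jc_j+(p-t_j)\,w_jU_j-(p-t_{j+1})\,w_{j+1}U_{j+1}.
\]
The sum over $0\le j<n$ telescopes. Since $t_0=0$ and $t_n=1$, we obtain
\[
g=\frac{w_0c_0+\cdots+w_{n-1}c_{n-1}+p\,U_0+q\,w_nU_n}{w_0+\cdots+w_{n-1}},
\]
which is subtraction-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
A block simulation needs to remember only the part of the current block read so
far, so I implies II. Proposition \ref{prop:rat} shows that II implies III.

Assume III, and write $F/(1-F)=g/h$ with $g,h\in\Q[p]$ coprime. This quotient
is finite and positive on $(0,1)$, and $g$ and $h$ have no common zero, so
neither vanishes there. Changing both signs if necessary, we may take both to
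be positive on $(0,1)$. By Lemma \ref{lem:tele} they are subtraction-free, and
hence so is $g/h$. Proposition \ref{prop:block} now gives I.
\end{proof}

\section{Related arguments and an open problem} \label{sec:related}

\subsection{The theorems of P\'olya and Poincar\'e}

To make the argument of \cite{MP} self-contained, one must add a proof of
P\'olya's theorem for binary forms. The usual proof (see \cite{HLP}) rewrites
$g$ as a form of large degree $N$ in $p$ and $q$. It computes each coefficient
exactly in terms of falling factorials, and then shows that the $k$th
coefficient, divided by $\binom Nk$, is close to $g(k/N)$ uniformly in $k$.
This work yields an expression for $g$ with no denominator. For simulation that
is of no advantage, since (\ref{eq:block}) is a quotient in any case. By
allowing a denominator we can choose weights that cancel the negative terms
exactly, and no coefficient of the final expression has to be computed or
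estimated.

The arguments of Poincar\'e and Meissner \cite{Poi,Me,Na} also allow a
denominator. They factor the polynomial by the fundamental theorem of algebra
and construct a multiplier for each quadratic factor from the angle of its
complex roots. The resulting coefficients are real, so a further step is needed
to make them rational before an automaton can be built. The proof of Lemma
\ref{lem:tele} treats all degrees at once and never leaves $\Q$.

\subsection{Dice}

Theorem \ref{thm:main} concerns a two-sided coin. An extension to arbitrary
rational functions from the open simplex to $(0,1)$ is stated in
\cite[Theorem 2.9]{MP}, but Paes Leme and Schneider \cite{PS} have shown that
it fails for a three-sided die. As they explain, zeros on the boundary can be
divided out in one variable but not in several. That division is the first step
in the proof of Lemma \ref{lem:tele}.

\subsection{An open problem}

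Mossel and Peres ask for the least number of states needed to simulate a given
rational function. We have made no attempt at economy, and the tags in
Proposition \ref{prop:block} are wasteful. Lemma \ref{lem:tele} leaves some
freedom, however. Any $n>V'(1)/\min_{[0,1]}g$ will do, and so will any uneven
partition with rational points satisfying $U(t_j)>V(t_{j+1})$.

\begin{problem}
With a good choice of $U$, $V$ and the partition, can the identities
(\ref{eq:local}) be turned into an automaton whose number of states is
polynomial in the minimum?
\end{problem}

\end{document}
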